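\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\VD}{V^{\mathrm{D}}}
\newcommand{\VM}{V^{\mathrm{MD}}}
\newcommand{\VB}{V^{\mathrm{BP}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\title{One Bet for Mediated Disclosure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitmeyer and Zhang show that a mediator who collects hard evidence can
replicate Bayesian persuasion, whatever the receiver's preferences, exactly
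when each sender type can identify himself and no two types have opposed
preferences over a pair of actions. I give a short proof of their theorem in
full. A failure of either condition imposes the same linear inequality on
equilibrium outcomes, and a receiver who can bet against that inequality for a
small fee establishes every necessity statement at once. I also shorten the
proof of their Blackwell-style ranking of evidence structures.
\end{abstract}

\section{Introduction}

A sender with commitment power can tie the receiver's information directly to
his type. A mediator has to work with whatever the sender chooses to hand over.
\citet{wz} determine when hard evidence closes the gap between the two. Their
main theorem says that mediation can induce every obedient outcome, for every
receiver, if and only if each type has a message of his own (\emph{complete
provability}) and types never strictly disagree about two actions
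(\emph{compatible action rankings}). Under a nondegeneracy assumption, these
conditions are needed even for mediation to beat direct disclosure whenever
persuasion does.

Nearly all of the work is in necessity, for which the original proof uses three
receivers. An indifferent receiver shows that inducing all obedient outcomes
requires compatible rankings. A receiver with quadratic loss delivers complete
provability. A third receiver, whose payoffs are calibrated to the sender's,
obtains compatible rankings again from the weaker hypothesis about values. For
each of the last two, the proof also constructs a direct-disclosure equilibrium
with off-path beliefs, whose consistency is deferred to a supplement.

This note observes that one receiver is enough. Whichever condition fails, there
are two actions \(a\) and \(b\), a type \(s\), and a set \(T\) of other types
such that, when only \(a\) and \(b\) are played, the sender's incentives force
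\[
p(s)\le\sum_{t\in T}p(t),
\]
where \(p(\theta)\) is the probability of \(a\) at type \(\theta\). Let \(b\) be
a safe action for the receiver, and let \(a\) be a bet that earns her the
left-hand side minus the right-hand side, less a small fee. Under mediation the
bet can never cover the fee, so she never takes it. A persuader, who is free to
violate the inequality, can get her to take it. This proves all of the necessity
statements in Theorems~\ref{thm:independent} and~\ref{thm:main}. Direct
disclosure needs no analysis of its own: it is a form of mediation, and
mediation has only one outcome.

I then turn to the other difficult proof in \citet{wz}, which shows that a
garbling condition is necessary for one evidence structure always to be worth
at least as much as another (Theorem~\ref{thm:rank}). The task there is to find
a receiver who rewards the sender only at prescribed posteriors. The original
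uses a quadratic scoring rule, perturbed by a suitably small amount. I use a
receiver whose value is an \(\ell^1\) norm, so that her best responses can be
read off with no parameter to tune.

\subsection{Related work}

All of the theorems below belong to \citet{wz}, and theirs are the only earlier
proofs that I know of.\footnote{Theorem~\ref{thm:independent},
Theorem~\ref{thm:main}, Corollary~\ref{cor:priors}, and Theorem~\ref{thm:rank}
are their Theorem~3.1, Theorem~3.3, Corollary~3.4, and Theorem~4.1. I do not
revisit their other results.} I assume none of their results, but I keep
several of their ideas. Both sufficiency arguments are theirs, condensed here
around a common lemma. The two incentive comparisons behind the displayed
inequality appear separately in their proof. For the ranking theorem I follow
their plan, which is to reach linearly independent posteriors by a matching and
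a determinant perturbation, and then to force those posteriors. The new
elements are the single bet, the \(\ell^1\) receiver, and a
minimal-counterexample argument that obtains the matching from the theorem of
\citet{hall}.

The results sit between the literature on mediation and the literature on
whether disclosure can substitute for commitment.\footnote{Mediators who
recommend actions go back to \citet{myerson} and \citet{forges}. \citet{fk}
allow for partially verifiable types, and \citet{cd} compare mediation of cheap
talk with persuasion. Complete provability comes from \citet{ls}. \citet{tz}
and \citet{as} ask when unmediated disclosure attains the persuasion payoff;
the latter also rely on a punishment that works in every state.} Two standard
devices lie in the background. Reading a separating inequality as a decision
problem is the usual route to the theorem of \citet{blackwell}, and the fact
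that independent posteriors determine their own probabilities is familiar in
persuasion.\footnote{See, for example, \citet{at}.}

\section{Model}

The model is that of \citet{wz}. There are finite sets \(\Theta\) of types,
\(A\) of actions, and \(M\) of messages. The prior \(\mu\) on \(\Theta\) has
full support, and \(\E[f]\coloneqq\sum_\theta\mu(\theta)f(\theta)\). Payoffs
are \(u(a,\theta)\) for the receiver (she) and \(v(a,\theta)\) for the sender
(he), extended linearly to lotteries over actions. No function
\(v(\cdot,\theta)\) is constant.

An \emph{evidence structure} lists, for each message \(m\), the nonempty set
\(E_m\) of types who can send it. Some message \(m_0\) has \(E_{m_0}=\Theta\).
A message with \(E_m=\{\theta\}\) is \emph{exclusive} to \(\theta\), and
\emph{complete provability} means that each type has such a message.

A \emph{mediator} is a publicly known map \(g\colon M\to\Delta(Y)\), where
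\(Y\) is a finite set of signals. The sender learns \(\theta\) and sends an
available message \(m\). The receiver sees only a signal drawn from \(g(m)\),
and then acts. A \emph{mediated equilibrium} is a mediator together with a
sequential equilibrium of this game.\footnote{Every finite extensive game with
perfect recall has a sequential equilibrium \citep{kw}.} \emph{Direct
disclosure} is the case in which the signal is the message itself.

An \emph{outcome} is a map \(q\colon\Theta\to\Delta(A)\). It is a
\emph{mediation outcome} if it gives the distribution of the action, type by
type, in some mediated equilibrium. It is \emph{obedient} if
\begin{equation}\label{eq:ob}
\sum_{\theta}\mu(\theta)q(a\mid\theta)\bigl[u(a,\theta)-u(b,\theta)\bigr]\ge0
\qquad\text{for all }a,b\in A.
\end{equation}

In a mediated equilibrium, write \(\sigma(m\mid\theta)\) for the sender's
strategy, and say that \(\theta\) \emph{uses} \(m\) if
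\(\sigma(m\mid\theta)>0\). For every message \(m\), used or not, let
\(\ell_m\in\Delta(A)\) be the distribution of the action that follows it. The
outcome is
\begin{equation}\label{eq:mix}
q(\theta)=\sum_m\sigma(m\mid\theta)\ell_m.
\end{equation}
The receiver's optimality makes \(q\) obedient. The sender's optimality says
that, for each \(m\),
\begin{equation}\label{eq:ic}
v(\ell_m,\theta)\le v(q(\theta),\theta)\qquad\text{for all }\theta\in E_m.
\end{equation}
By \eqref{eq:mix}, equality then holds whenever \(\theta\) uses \(m\).

Let \(\VD\), \(\VM\), and \(\VB\) be the suprema of the sender's \emph{ex ante}
payoff over direct-disclosure equilibria, mediated equilibria, and obedient
outcomes, respectively. The last is the persuasion value of \citet{kg}. The
three sets of outcomes are nested, so \(\VD\le\VM\le\VB\).

\section{Evidence and the reach of mediation}

Fix the evidence structure, \(A\), \(v\), and \(\mu\), and let \(u\) vary. The
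proofs are in the appendix.

\subsection{Type-independent sender preferences}

When all types have the same payoff function, only the evidence matters.

\begin{theorem}[Whitmeyer and Zhang]\label{thm:independent}
If \(v\) does not depend on \(\theta\), these statements are equivalent:
\begin{enumerate}
\item Complete provability holds.
\item For all \(u\), each obedient outcome is a mediation outcome.
\item For all \(u\), \(\VM=\VB\).
\item For all \(u\), if \(\VB>\VD\), then \(\VM>\VD\).
\end{enumerate}
Under \textup{(i)}, the equilibria in \textup{(ii)} need only a pure sender
strategy and at most \(|A|\) signals.
\end{theorem}

A type \(s\) with no exclusive message can always be imitated by somebody. When
only two actions are played, he therefore cannot obtain the better one more
often than every other type does. This is the inequality of the introduction,
with \(T\) consisting of all types but \(s\).

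\subsection{General sender preferences}

Types have \emph{compatible action rankings} if there is no pair \(a,b\in A\)
for which \(v(a,\cdot)-v(b,\cdot)\) takes both a positive and a negative value.
The nondegeneracy assumption is that, for all \(a,b\in A\),
\begin{equation}\tag{N}\label{eq:nd}
\E[v(a,\cdot)]=\E[v(b,\cdot)]\quad\Longrightarrow\quad v(a,\cdot)=v(b,\cdot).
\end{equation}

\begin{theorem}[Whitmeyer and Zhang]\label{thm:main}
Consider these statements:
\begin{enumerate}
\item Complete provability holds and action rankings are compatible.
\item For all \(u\), each obedient outcome is a mediation outcome.
\item For all \(u\), \(\VM=\VB\).
\item For all \(u\), if \(\VB>\VD\), then \(\VM>\VD\).
\end{enumerate}
The first two are always equivalent, and all four are equivalent under
\eqref{eq:nd}. Under \textup{(i)}, the equilibria in \textup{(ii)} need only a
pure sender strategy and at most \(|A|\) signals.
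\end{theorem}

Disagreement restricts the mediator in the same way that imitation does.
Suppose that only \(a\) and \(b\) are played, that \(s\) prefers \(b\), and that
\(t\) prefers \(a\). Silence offers both types the same chance of \(a\). Type
\(s\) accepts no higher chance, and type \(t\) no lower one. Hence
\(p(s)\le p(t)\), which is the same inequality with \(T=\{t\}\).

Condition \eqref{eq:nd} enters only in the last line of the proof, where it
ensures that the sender gains when the receiver bets. Freedom to choose the
prior serves equally well.

\begin{corollary}[Whitmeyer and Zhang]\label{cor:priors}
If statements \textup{(ii)--(iv)} of Theorem~\ref{thm:main} are each required
at all full-support priors, then each is equivalent to \textup{(i)}, with no
need for \eqref{eq:nd}.
\end{corollary}

\section{Comparing evidence structures}

Now let \(v\) be independent of type, and take two evidence structures
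\(\mathcal E^1\) and \(\mathcal E^2\) on \(\Theta\), with their objects indexed
by \(i=1,2\). For nonempty \(B\subseteq\Theta\), put
\(M_B^i\coloneqq\{m\in M^i\colon E_m^i\subseteq B\}\). Let \(\Sigma_i(B)\) be
the possibly empty set of row-stochastic \(B\times M_B^i\) matrices \(S\) with
\(S_{\theta m}=0\) whenever \(\theta\notin E_m^i\). These are the ways in which
the types in \(B\) can report while proving that they belong to \(B\).

\begin{theorem}[Whitmeyer and Zhang]\label{thm:rank}
These statements are equivalent:
\begin{enumerate}
\item For each nonempty \(B\subseteq\Theta\), each \(S\in\Sigma_2(B)\) equals
\(S^1K\) for some \(S^1\in\Sigma_1(B)\) and some row-stochastic \(K\).
\item For all \(A\), \(u\), type-independent \(v\), and full-support \(\mu\),
\(\VM_1\ge\VM_2\).
\item For all such \(A,u,v,\mu\), the mediation outcomes under \(\mathcal E^1\)
include those under \(\mathcal E^2\).
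\end{enumerate}
The same is true if \(\mu\) is held fixed in \textup{(ii)} and \textup{(iii)}.
\end{theorem}

The hard implication is from (ii) to (i), since a single payoff comparison must
recover a whole matrix \(S\). It is enough to treat matrices whose nonzero
columns are part of a basis. Ask the receiver either to pick one of these
columns and collect the corresponding coordinate, or to choose a sign for every
coordinate and collect the signed sum. The second option yields the \(\ell^1\)
norm, so she picks a column only when all other coordinates vanish. If the
sender is paid exactly when she picks a column, the only way to pay all of
\(B\) is to reproduce \(S\).

\begin{thebibliography}{99}

\bibitem[Arieli and Stewart(2025)]{as}
I.~Arieli and C.~Stewart. Bayesian persuasion without commitment.
arXiv:2511.18662, 2025.

\bibitem[Aybas and Turkel(2019)]{at}
Y.~C. Aybas and E.~Turkel. Persuasion with coarse communication.
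arXiv:1910.13547, 2019.

\bibitem[Blackwell(1953)]{blackwell}
D.~Blackwell. Equivalent comparisons of experiments. \emph{Annals of
Mathematical Statistics}, 24:265--272, 1953.

\bibitem[Corrao and Dai(2023)]{cd}
R.~Corrao and Y.~Dai. The bounds of mediated communication. arXiv:2303.06244,
2023.

\bibitem[Forges(1986)]{forges}
F.~Forges. An approach to communication equilibria. \emph{Econometrica},
54:1375--1385, 1986.

\bibitem[Forges and Koessler(2005)]{fk}
F.~Forges and F.~Koessler. Communication equilibria with partially verifiable
types. \emph{Journal of Mathematical Economics}, 41:793--811, 2005.

\bibitem[Hall(1935)]{hall}
P.~Hall. On representatives of subsets. \emph{Journal of the London
Mathematical Society}, 10:26--30, 1935.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic
Review}, 101:2590--2615, 2011.

\bibitem[Kreps and Wilson(1982)]{kw}
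D.~M. Kreps and R.~Wilson. Sequential equilibria. \emph{Econometrica},
50:863--894, 1982.

\bibitem[Lipman and Seppi(1995)]{ls}
B.~L. Lipman and D.~J. Seppi. Robust inference in communication games with
partial provability. \emph{Journal of Economic Theory}, 66:370--405, 1995.

\bibitem[Myerson(1982)]{myerson}
R.~B. Myerson. Optimal coordination mechanisms in generalized principal--agent
problems. \emph{Journal of Mathematical Economics}, 10:67--81, 1982.

\bibitem[Titova and Zhang(2025)]{tz}
M.~Titova and K.~Zhang. Persuasion with verifiable information.
arXiv:2510.08251, 2025.

\bibitem[Whitmeyer and Zhang(2026)]{wz}
M.~Whitmeyer and K.~Zhang. Mediated disclosure. arXiv:2610.36490, 2026.

\end{thebibliography}

\appendix
\section{Proofs}

A type-independent \(v\) has compatible rankings and satisfies \eqref{eq:nd}, so
Theorem~\ref{thm:main} contains Theorem~\ref{thm:independent}.

\subsection{Proof of Theorem~\ref{thm:main}}

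With compatible rankings, every nonempty set of actions has a member that is
worst for all types. Take one that minimizes \(\sum_\theta v(\cdot,\theta)\).
If some type strictly preferred it to another member, all types would weakly
do so, and the other member would have a smaller sum. Symmetrically, some
member is best for all types.

\begin{lemma}\label{lem:implement}
Let rankings be compatible, let \(q\) be obedient, and let \(\sigma\) be a
sender strategy. Suppose that lotteries \(\ell_m\) are attached to the used
messages so that \eqref{eq:mix} holds, and \eqref{eq:ic} holds for each used
\(m\). Then a mediated equilibrium with sender strategy \(\sigma\) and at most
\(|A|\) signals induces \(q\).
\end{lemma}

\begin{proof}
Let \(Y\) be the set of actions that occur under \(q\). By \eqref{eq:mix}, each
attached lottery is supported on \(Y\). The mediator recommends an action drawn
from \(\ell_m\) after a used message \(m\), and a common worst member of \(Y\)
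after any other message. If the receiver complies, \(\sigma\) gives type
\(\theta\) the lottery \(q(\theta)\), and no available message gives him a
better one. Every signal has positive probability, so the Bayesian beliefs are
continuous in the sender's strategy at \(\sigma\), and hence consistent. By
\eqref{eq:ob}, complying is optimal at these beliefs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i), and let \(q\) be obedient. Have each type \(\theta\) send one
exclusive message, and attach \(q(\theta)\) to it. This is the only used message
available to him, so Lemma~\ref{lem:implement} gives (ii) and the final
assertion. The implications (ii) \(\Rightarrow\) (iii) \(\Rightarrow\) (iv) are
immediate. Assume from now on that (i) fails. I show that (ii) fails and that,
under \eqref{eq:nd}, so does (iv).

\medskip\noindent\emph{The inequality.}
There are distinct actions \(a,b\), a type \(s\), and a nonempty set
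\(T\subseteq\Theta\setminus\{s\}\) such that
\(p(\theta)\coloneqq q(a\mid\theta)\) satisfies
\begin{equation}\label{eq:key}
p(s)\le\sum_{t\in T}p(t)
\end{equation}
in every mediated equilibrium whose lotteries \(\ell_m\) are all supported on
\(\{a,b\}\). To see this, write \(d\coloneqq v(a,\cdot)-v(b,\cdot)\) and apply
\eqref{eq:ic} as follows.
\begin{enumerate}[label=(\Alph*),topsep=4pt,itemsep=4pt]
\item If rankings are incompatible, take \(a,b\) for which \(d\) has both signs,
ordered so that \(\E[d]\ge0\). Choose types with \(d(s)<0<d(t)\), and let
\(T=\{t\}\). Both can send \(m_0\), so \(p(s)\le\ell_{m_0}(a)\le p(t)\).
\item Otherwise, some type \(s\) has no exclusive message. Let \(a\) be a common
best action and \(b\) a common worst one. No \(v(\cdot,\theta)\) is constant, so
\(d>0\) everywhere. Let \(T=\Theta\setminus\{s\}\), which is nonempty because
\(m_0\) is not exclusive to \(s\). A message \(m\) used by \(s\) is available to
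some \(t\in T\), so \(p(s)=\ell_m(a)\le p(t)\).
\end{enumerate}

\medskip\noindent\emph{The bet.}
For \(\varepsilon\in(0,1)\), let
\[
u(a,\theta)=\frac{\one_{\{s\}}(\theta)-\one_T(\theta)}{\mu(\theta)}-\varepsilon,
\qquad u(b,\theta)=0,
\qquad u(c,\theta)=-1\quad\text{for }c\notin\{a,b\}.
\]
Choosing \(a\) with probability \(p(\theta)\), and \(b\) otherwise, earns the
receiver
\[
G(p)\coloneqq p(s)-\sum_{t\in T}p(t)-\varepsilon\,\E[p].
\]
Since \(b\) strictly dominates each \(c\notin\{a,b\}\), such an outcome is
obedient exactly when \(G(p)\ge0\) and \(G(1-p)\le0\), that is, when
\(G(p)\ge\max\{0,G(1)\}\).

\medskip\noindent\emph{Mediation.}
Strictly dominated actions are played after no signal, so every mediated
equilibrium satisfies \eqref{eq:key}. Then
\(0\le G(p)\le-\varepsilon\,\E[p]\), and \(p=0\). Thus every mediated
equilibrium, including every direct-disclosure equilibrium, yields \(b\) at all
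types, and \(\VD=\VM=\E[v(b,\cdot)]\).\footnote{No difficulty is hidden in the
existence of a direct-disclosure equilibrium. For example, all types send
\(m_0\), and the receiver chooses \(b\) unless the message is exclusive to
\(s\), in which case she chooses \(a\). Such a message can exist only in case
(A), where \(s\) prefers \(b\). She attributes each unused message to one type
who can send it, other than \(s\) if possible. Trembles of size \(1/k\) for that
type and \(1/k^2\) for the others make these beliefs consistent.}

\medskip\noindent\emph{Persuasion.}
Let \(p^*\) equal \((1-\varepsilon)/|T|\) on \(T\) and \(1\) elsewhere. Then
\[
G(p^*)=\varepsilon\bigl(1-\E[p^*]\bigr)\ge0>1-|T|-\varepsilon=G(1).
\]
So \(p^*\) is obedient but is not a mediation outcome, and (ii) fails. Moreover,
\(\VB-\VM\ge\E[p^*d]\), so (iv) fails if \(\E[p^*d]>0\). In case (B) this holds
because \(d>0\). In case (A), \(\E[p^*d]=\E[d]-\varepsilon\mu(t)d(t)\), which is
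positive for small \(\varepsilon\) because \eqref{eq:nd} rules out \(\E[d]=0\).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:priors}}

\begin{proof}
The preceding proof used \eqref{eq:nd} only in case (A), and only to obtain
\(\E[d]\ne0\) for the chosen pair of actions. Since \(d\) is not identically
zero, some full-support prior has this property. Run the argument at that prior.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

I use the marriage theorem of \citet{hall}: a finite family of finite sets has
distinct representatives, one from each set, if every \(k\) of the sets together
contain at least \(k\) elements, for each \(k\).

\begin{proof}
Fix any full-support prior. Statement (i) does not involve it, so it suffices
to prove the equivalence at this prior. Clearly (iii) implies (ii).

\medskip\noindent\emph{(i) implies (iii).}
Take an equilibrium under \(\mathcal E^2\), with its \(\sigma\), \(\ell\), and
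\(q\). Let \(w(\theta)\coloneqq v(q(\theta))\), and for \(c\in w(\Theta)\) let
\(B_c\coloneqq\{\theta\colon w(\theta)\ge c\}\). If \(\theta\) uses \(n\), then
\(v(\ell_n)=w(\theta)\), so \(E_n^2\subseteq B_{w(\theta)}\) by \eqref{eq:ic}.
The restriction of \(\sigma\) to \(B_c\) therefore lies in \(\Sigma_2(B_c)\). By
(i), it factors as \(S^cK^c\) with \(S^c\in\Sigma_1(B_c)\).

Under \(\mathcal E^1\), let each type \(\theta\) report according to his row of
\(S^{w(\theta)}\). If he now uses \(m\), then
\(\theta\in E_m^1\subseteq B_{w(\theta)}\), so \(w(\theta)\) equals
\(c(m)\coloneqq\min_{\theta'\in E_m^1}w(\theta')\). Attach to each used \(m\)
the lottery \(\ell'_m\coloneqq\sum_nK^{c(m)}_{mn}\ell_n\). By the factorization,
each \(\theta\) receives \(q(\theta)\). Also, if \(\theta\) uses \(m\) and
\(K^{c(m)}_{mn}>0\), then \(\sigma(n\mid\theta)>0\). Hence
\(v(\ell'_m)=w(\theta)=c(m)\), which gives \eqref{eq:ic} by the definition of
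\(c(m)\). Lemma~\ref{lem:implement} applies.

\medskip\noindent\emph{(ii) implies (i).}
Suppose that (ii) holds and that (i) fails at \(B\). Call \(S\in\Sigma_2(B)\)
\emph{bad} if it has no factorization as in (i). The products \(S^1K\) form a
compact set, so the bad matrices form a nonempty, relatively open subset of
\(\Sigma_2(B)\). If a bad matrix equals \(S'K\), with \(S'\in\Sigma_2(B)\) and
\(K\) row-stochastic, then \(S'\) is bad too.

\begin{claim}\label{claim:independent}
Some bad matrix has linearly independent nonzero columns.
\end{claim}

\begin{proof}[Proof of the claim]
Take a bad \(S\) whose set \(N\) of used messages is as small as possible.
Suppose that the sets \((E_n^2)_{n\in N}\) violate Hall's condition. Choose a
minimal \(D\subseteq N\) for which \(C\coloneqq\bigcup_{n\in D}E_n^2\) has fewer
than \(|D|\) elements, and pick \(n_0\in D\). By minimality, the messages in
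\(D\setminus\{n_0\}\) have distinct representatives, and these exhaust \(C\).
Form \(S'\) from \(S\) by having each type in \(C\) send the message that he
represents. No type outside \(C\) can send these messages, so each of them
identifies its sender, and garbling it into that sender's row of \(S\) recovers
\(S\). Thus \(S'\) is bad and uses only messages in \(N\setminus\{n_0\}\), a
contradiction.

There are therefore distinct types \(\theta_n\in E_n^2\) for \(n\in N\). Form
\(R\) from \(S\) by having each \(\theta_n\) send \(n\). The matrix
\((1-\tau)S+\tau R\) uses only messages in \(N\). Its minor on the rows
\((\theta_n)_{n\in N}\) and the columns \(N\) is a polynomial in \(\tau\) with
value \(1\) at \(\tau=1\). For all small \(\tau>0\), this minor is nonzero and
the matrix is still bad.
\end{proof}

Take \(S\) as in Claim~\ref{claim:independent}, and view its nonzero columns
\((S_n)_{n\in N}\) as vectors in \(\R^\Theta\) that vanish outside \(B\). They
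sum to \(\one_B\). Extend them to a basis indexed by a set \(J\supseteq N\), and
let \((\phi_j)_{j\in J}\) be the coordinate functionals of this basis.

Introduce an action \(a_n\) for each \(n\in N\), worth \(1\) to the sender, and
an action \(b_z\) for each \(z\in\{-1,1\}^J\), worth \(0\). Since \(\mu\) has
full support, there is a payoff \(u\) such that, for all \(x\in\R^\Theta\),
\[
\E[x\,u(a_n,\cdot)]=\phi_n(x)
\qquad\text{and}\qquad
\E[x\,u(b_z,\cdot)]=\sum_{j\in J}z_j\phi_j(x).
\]
The largest of these numbers is \(\sum_j|\phi_j(x)|\). Some \(b_z\) always
attains it, whereas \(a_n\) attains it exactly when \(x\) is a nonnegative
multiple of \(S_n\). Obedience says that each action \(a\) attains it at
\(x=q(a\mid\cdot)\).

Under \(\mathcal E^2\), let the types in \(B\) report according to \(S\), and
attach \(a_n\) to \(n\). If there are types outside \(B\), let them send
\(m_0\), which then lies outside \(N\), and attach to it an action \(b_z\) that
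is optimal at \(x=\one_{\Theta\setminus B}\). The outcome is obedient. Condition
\eqref{eq:ic} holds at used messages because the types in \(B\) receive \(1\)
and the others cannot send a message in \(N\). By Lemma~\ref{lem:implement},
\(\VM_2\ge\mu(B)\).

By (ii), \(\VM_1\ge\mu(B)\). Take equilibria under \(\mathcal E^1\) whose
payoffs approach \(\VM_1\), and pass to a subsequence along which
\((\sigma,\ell,q)\) converges. The limit satisfies the closed conditions
\eqref{eq:ob}--\eqref{eq:ic}, and its sender payoffs
\(w\coloneqq\sum_nq(a_n\mid\cdot)\) have \(\E[w]\ge\mu(B)\). Obedience gives
\(q(a_n\mid\cdot)=\lambda_nS_n\) for some numbers \(\lambda_n\), so \(w\)
vanishes outside \(B\). As \(w\le1\), it follows that \(w=\one_B\). That is,
\(\sum_n\lambda_nS_n=\sum_nS_n\), and independence yields
\(q(a_n\mid\cdot)=S_n\) for all \(n\in N\).

Each message \(m\) used by a type in \(B\) has \(v(\ell_m)=1\), so by
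\eqref{eq:ic} it is unavailable outside \(B\). Hence \(\sigma\) restricts to
some \(S^1\in\Sigma_1(B)\). For each such \(m\), let row \(m\) of \(K\) put
probability \(\ell_m(a_n)\) on each \(n\in N\), and fill the other rows with
arbitrary distributions. Now \eqref{eq:mix} reads \(S=S^1K\), although \(S\) is
bad. This contradiction proves (i).
\end{proof}

\end{document}
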